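# Staggered orbital order in the frustrated bipartite optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a bipartite lattice of $s$- and $p$-orbital sites become fully frustrated when the $s$-orbitals are detuned far below the $p$-orbitals. Saugmann and Larson derived a two-flavour $XY$ model for this regime and suggested a glass or a liquid. We show that its classical vortex patterns are exactly the products of two square-ice configurations, with entropy $\frac32\ln\frac43$ per site. We then prove that quantum fluctuations remove this degeneracy for every ratio of the Josephson energy $J$ to the charging energy $K$. In the large filling limit, each domain-wall bond in the staggered pattern of angular momenta costs at least a constant times $\varepsilon=\min(J^2/K,\sqrt{JK})$, and this scale is optimal. Long-range staggered order follows at temperatures below a constant times $\varepsilon$. It persists, down to zero temperature, when the vortices can tunnel weakly. The proof rests on a strict form of reflection positivity that needs no knowledge of the excitation spectrum.

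## 1. Introduction

Ultracold atoms in optical lattices realise Hubbard models with adjustable parameters [2]. In excited bands the atoms also carry an orbital degree of freedom, and repulsion favours onsite vortices $p_x\pm ip_y$ [3]. Long-lived states of this kind were prepared in Hamburg, in a lattice of alternating $s$- and $p$-orbital sites [4]. Near resonance between the orbitals that system is unfrustrated. Its chiral superfluid, insulating and thermal phases have been studied by mean-field and Monte Carlo methods [5].

Saugmann and Larson [1] noticed that a large negative detuning makes the same lattice fully frustrated. They derived a classical two-flavour $XY$ model and found many competing minima on a $4\times4$ lattice. They expected a glass in the classical limit, and raised the possibility of a liquid once quantum fluctuations are included.

The alternative is *order by disorder* [6], in which fluctuations select one of the classical states. Harmonic calculations predict such a selection for $p$-orbital bosons on the diamond lattice [7]. It is not automatic: in some flat-band models chiral order is forbidden [8]. Rigorous results exist for classical spins [9], and for quantum spins of large size $S$ at inverse temperature $\beta\ll\sqrt S$ [10]. These proofs compare classical spin-wave free energies, and reach neither the ground state nor strong quantum fluctuations.

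Reflection positivity can identify an optimal background at any coupling, as in Lieb's flux theorem [11]. By itself, however, it gives no energy cost for defects. Such costs are known for fermions that are free once the background is fixed [12, 13]. Here the rotors remain strongly interacting in every background.

In this paper we obtain the defect energy directly, up to a constant factor, for all couplings. It follows that the orbital moments form neither a glass nor a liquid at low temperature. They order in a staggered pattern, from the insulating limit to the semiclassical limit considered in [1]. To our knowledge, neither the classical ground states nor the quantum order of this model had been determined.

Section 2 introduces the models. Section 3 treats first the classical and then the quantum problem, and section 4 concludes. The longer derivations are in the appendices.

## 2. Model Hamiltonian

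### 2.1. Physical system and its Hamiltonian

The $p$-orbital sites form a square lattice, with an $s$-orbital site at the centre of each plaquette. We take an $L\times L$ torus, with $L$ a multiple of four and $N=L^2$ sites $\mathbf j=(k,l)$. The plaquette with lower left corner $(k,l)$ has type $A$ if $k+l$ is even, and type $B$ otherwise.

An orbital tunnels only along its own axis. On each site, one orbital therefore couples to the two adjacent $A$ plaquettes and the other to the two adjacent $B$ plaquettes. We call them $\hat a_{A\mathbf j}$ and $\hat a_{B\mathbf j}$, so that $\hat a_A$ is $p_x$ on even sites and $p_y$ on odd sites. The vortex modes $\hat b_\pm=(\hat a_A\mp i\hat a_B)/\sqrt2$ have occupations $\hat n_\pm$, and

$$\hat\ell_{\mathbf j}=\hat n_{+\mathbf j}-\hat n_{-\mathbf j}=(-1)^{k+l}\hat L_{z\mathbf j}.\tag{1}$$

Thus a uniform $\hat\ell$ means a staggered angular momentum.

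For a plaquette $p$ of type $\alpha$, put $\hat C_p=\sum_{\mathbf j\in p}\hat a_{\alpha\mathbf j}$. In the isotropic lattice, eliminating the $s$-orbitals gives the kinetic energy $-\tau\sum_p\hat C_p^\dagger\hat C_p$, where $\tau=t^2/\Delta$ (appendix A of [1]). The onsite interaction is $\frac{U_0}{2}(\hat n^2-\frac13\hat L_z^2)$. We take the frustrated sign $\tau<0$ and tune the chemical potential to an integer filling $n$. Up to a constant,

$$\hat H_{\rm B}=\frac{2J}{n}\sum_p\hat C_p^\dagger\hat C_p+K\sum_{\mathbf j}\left[(\hat n_{\mathbf j}-n)^2+2\hat n_{+\mathbf j}\hat n_{-\mathbf j}\right],\qquad J=\frac{|\tau|n}{2},\quad K=\frac{U_0}{3}.\tag{2}$$

### 2.2. Two-flavour rotor model

Give each orbital a fixed density and a phase $\phi_{\alpha\mathbf j}$, and let $\chi=\phi_B-\phi_A$. Up to a constant, the $XY$ energy of [1] (its equation (15)) is

$$\mathcal E=V+g\sum_{\mathbf j}(1+\cos2\chi_{\mathbf j}),\qquad V=J\sum_{\alpha=A,B}\ \sum_{p\in\alpha}\Big|\sum_{\mathbf j\in p}e^{i\phi_{\alpha\mathbf j}}\Big|^2 .\tag{3}$$

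Restoring the number fluctuations gives the quantum rotor model

$$\hat H_{\rm rot}=-\sum_{\mathbf j}\left[K(\partial_{\phi_{A\mathbf j}}+\partial_{\phi_{B\mathbf j}})^2+K'(\partial_{\phi_{A\mathbf j}}-\partial_{\phi_{B\mathbf j}})^2\right]+\mathcal E .\tag{4}$$

The usual number–phase approximation of (2) gives $K'=K/2$ and $g=Kn^2/4$. We allow any $K',g>0$. The *chirality* $\sigma_{\mathbf j}=\operatorname{sgn}\sin\chi_{\mathbf j}$ is the staggered sense of the onsite vortex. It is not conserved by (4).

### 2.3. Large filling effective model

At large filling the relative phase locks, so that $e^{i\phi_A}=z=e^{i\theta}$ and $e^{i\phi_B}=i\sigma z$. For each pattern $\sigma$ we obtain

$$\hat H(\sigma)=-K\sum_{\mathbf j}\partial_{\theta_{\mathbf j}}^2+V_\sigma,\qquad V_\sigma=J\sum_{p\in A}\Big|\sum_{\mathbf j\in p}z_{\mathbf j}\Big|^2+J\sum_{p\in B}\Big|\sum_{\mathbf j\in p}\sigma_{\mathbf j}z_{\mathbf j}\Big|^2 .\tag{5}$$

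Let $E(\sigma)$ be the ground-state energy and $Z_\beta(\sigma)=\operatorname{Tr}e^{-\beta\hat H(\sigma)}$. In the *locked model*, the pattern $\sigma$ has probability proportional to $Z_\beta(\sigma)$. This model is the exact limit of (2) as $n\to\infty$ at fixed $J$ and $K$ (section 3.3).

We write $+$ for the pattern $\sigma\equiv1$, and note that $\hat H(-\sigma)=\hat H(\sigma)$. A *wall* is a nearest-neighbour bond with $\sigma_{\mathbf i}\ne\sigma_{\mathbf j}$, and $|\partial\sigma|$ is the number of walls.

## 3. Phase diagrams

### 3.1. Classical ground states

Call $s\in\{\pm1\}^N$ an *$A$-ice* if it sums to zero on every $A$ plaquette, and define a $B$-ice likewise. Each is a copy of square ice whose vertices are the plaquettes of one type, as for the checkerboard antiferromagnet [14].

**Proposition 1.** *A pattern $\sigma$ occurs in a ground state of (3) if and only if $\sigma=s^As^B$ for an $A$-ice $s^A$ and a $B$-ice $s^B$. On an $L\times L$ patch with free boundaries, the number of such patterns is*

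$$\exp\left[\left(\tfrac32\ln\tfrac43+o(1)\right)N\right].$$

*Proof.* All terms of (3) are non-negative. Given two ices, $z=s^A$ and $\sigma=s^As^B$ make every term vanish. The ground states are therefore the locked states with $V_\sigma=0$.

Conversely, four unit vectors that sum to zero form two antipodal pairs. Given a ground state, choose $\alpha$ so that no $\operatorname{Re}(e^{i\alpha}z_{\mathbf j})$ vanishes, and let $s^A_{\mathbf j}$ be its sign. Then $s^A$ is an $A$-ice and $\sigma s^A$ is a $B$-ice.

Square ice on $v$ vertices has $(4/3)^{3v/2+o(v)}$ configurations, for periodic or free boundaries [15]. Tiling by large squares extends this to our rotated patch, using free boundaries for the upper bound and the most frequent periodic boundary condition for the lower bound. There are thus $(4/3)^{3N/2+o(N)}$ pairs of ices. For given $\sigma$, three corners of a plaquette determine $s^A$ on the fourth. Hence at most $2^{2L-1}$ pairs give the same $\sigma$. ∎

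The many minima seen in [1] thus reflect an extensive ice degeneracy, with 62% of the entropy of free Ising variables.

### 3.2. Quantum phase diagram

The relevant energy scale is

$$\varepsilon=\min\left(J^2/K,\ \sqrt{JK}\right).\tag{6}$$

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold for all $J,K>0$.*

*(a) For every $L$ and every pattern $\sigma$,*
$$E(\sigma)\ge E(+)+c\,\varepsilon\,|\partial\sigma| .$$
*The scale $\varepsilon$ is optimal: for a stripe pattern, the reverse inequality holds with $C$ in place of $c$.*

*(b) If $L\ge\ln(J/K)$ and $\beta\ge C/\varepsilon$, then in the locked model, for all $\mathbf i,\mathbf j$,*
$$\langle\sigma_{\mathbf i}\sigma_{\mathbf j}\rangle\ge1-Ce^{-c\beta\varepsilon}.$$

*(c) For each $K'>0$ there is a finite $g_0(J,K,K')$ with the following property. If $g\ge g_0$, $L\ge\ln(J/K)$ and $C/\varepsilon\le\beta\le\infty$, then in the rotor model (4), for all $\mathbf i,\mathbf j$,*
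$$\langle\sigma_{\mathbf i}\sigma_{\mathbf j}\rangle\ge\tfrac9{10}.$$

By (1), parts (b) and (c) state long-range staggered order of the angular momentum, which breaks time-reversal symmetry. For $J\ll K$ the scale $\varepsilon$ is that of superexchange. For $J\gg K$ it is the zero-point energy.

#### 3.2.1. Reduction to stripes

From now on we shift all phases on odd sites by $\pi$. This leaves $\sigma$ unchanged and turns each plaquette sum, up to a sign, into

$$f_{k,l}-f_{k+1,l}-f_{k,l+1}+f_{k+1,l+1}.$$

In both models the Feynman–Kac formula gives a probability measure $\mathsf P$ on imaginary-time loops, one for each site. Consider a line midway between two columns or two rows. Reflection in it preserves the plaquette types. Every plaquette that it cuts contributes $J|Y-Y'|^2$, where $Y$ depends on one side only and $Y'$ is its mirror image. Expanding $\exp(2J\int\operatorname{Re}Y\bar Y')$ shows that $\mathsf P$ is reflection positive.

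We may therefore use the chessboard estimate [16]. Tile the torus by $N/2$ aligned dominoes $b$, and let $\mathcal A_b$ be an event on $b$. Let $\widetilde{\mathcal A}_b$ be the event obtained by reflecting it repeatedly onto all dominoes. Then

$$\mathsf P\Big(\bigcap_b\mathcal A_b\Big)\le\prod_b\mathsf P(\widetilde{\mathcal A}_b)^{2/N}.\tag{7}$$

There are four such tilings, and each bond is a domino in exactly one of them.

We apply (7) to the chiralities at time zero. A domino with equal chiralities reflects into a uniform pattern. A domino with opposite chiralities reflects into a *stripe pattern* $\sigma^*$, whose columns or rows have signs $\cdots++--++--\cdots$. All stripe patterns are related by symmetries of the model.

#### 3.2.2. Energy of the stripes

The central estimate is the following.

**Lemma 3.** *There is an absolute constant $c_0>0$ such that $E(\sigma^*)-E(+)\ge c_0\varepsilon N$ for all $J$, $K$ and $L$.*

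Reflection positivity alone would give only $E(\sigma^*)\ge E(+)$. The reason for strictness is as follows. Consecutive plaquettes along a line share sites, so their fast fluctuations are correlated with a definite sign. A wall reverses this sign on one of its two sides, and the two sides can no longer match. At frequencies well above

$$\Omega=\max(K,\sqrt{JK})$$

the rotors move almost freely, so the mismatch can be estimated without knowing the low-energy states. Its cost is of order $J^2K^2/\Omega^3=\varepsilon$. Appendix A gives the proof.

We also need three elementary bounds, proved in appendix B:

$$0\le E(+),\,E(\sigma^*)\le7\sqrt{JK}\,N,\tag{8}$$

$$E(\sigma^*)-E(+)\le512\,\varepsilon N,\tag{9}$$

$$Z_\beta(\sigma^*)\le e^{10N-\beta E(\sigma^*)}\qquad\text{if }\beta\ge1/\Omega\text{ and }L\ge\ln(J/K).\tag{10}$$

#### 3.2.3. Long-range order

*Proof of Theorem 2(a).* One of the four tilings contains $m\ge|\partial\sigma|/4$ walls. Let $\mathcal A_b$ fix the chiralities on $b$ to their values in $\sigma$. Then (7) gives

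$$Z_\beta(\sigma)\le Z_\beta(+)\left[Z_\beta(\sigma^*)/Z_\beta(+)\right]^{2m/N}.$$

Letting $\beta\to\infty$ and using Lemma 3, we find $E(\sigma)-E(+)\ge\frac12c_0\varepsilon|\partial\sigma|$. Optimality follows from (9), since $|\partial\sigma^*|=N/2$. ∎

For the other parts we use the Peierls argument in the following form.

**Lemma 4.** *In either model, suppose that $\mathsf P(\sigma=\sigma^*)\le e^{-xN}$ with $x\ge4$. Then $\mathsf P(\sigma_{\mathbf i}\ne\sigma_{\mathbf j})\le C_1e^{-2x}$ for all $\mathbf i,\mathbf j$, with $C_1$ absolute.*

*Proof.* Among any $m$ bonds, at least $m/4$ belong to one tiling. Each of these can be a wall in two ways. By (7), all $m$ bonds are walls with probability at most $w^m$, where $w^4=2e^{-2x}$. The assumption $x\ge4$ gives $3w\le\frac12$.

The walls decompose into simple circuits of the dual lattice. If $\sigma_{\mathbf i}\ne\sigma_{\mathbf j}$, one circuit either encloses $\mathbf i$ or $\mathbf j$, or winds around the torus. At length $m$ there are at most $2m3^{m-1}$ circuits of the first kind. There are at most $4N3^{m-1}$ of the second kind, and these require $m^2\ge N$. The probability is therefore at most $\sum_{m\ge4}2m^2(3w)^m\le C_1e^{-2x}$. ∎

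*Proof of Theorem 2(b).* Since $\varepsilon\le\Omega$, we may use (10). The total partition function is at least $e^{-\beta E(+)}$, so Lemma 3 gives

$$\mathsf P(\sigma=\sigma^*)\le e^{-(c_0\beta\varepsilon-10)N}.$$

Now apply Lemma 4. ∎

*Proof of Theorem 2(c).* Fix $t_0=C/\varepsilon$. Appendix C shows that for large $g$, uniformly in $L\ge\ln(J/K)$ and $\beta\ge t_0$,

$$\mathsf P(\sigma=\sigma^*)\le e^{-(c_0t_0\varepsilon-11)N}.\tag{11}$$

Lemma 4 gives the claim if $C$ is large enough. The ground state is obtained by letting $\beta\to\infty$ at fixed $L$. ∎

### 3.3. Consequences for the bosons

The result carries over to the boson Hamiltonian (2) at large filling, with the limits taken in either order. Let $\hat\sigma_{\mathbf j}=\operatorname{sgn}\hat\ell_{\mathbf j}$, with $\operatorname{sgn}0=1$.

**Proposition 5.** *Fix $J,K>0$.*

*(a) At fixed $L$ and $\beta<\infty$, the thermal correlator $\langle\hat\ell_{\mathbf i}\hat\ell_{\mathbf j}\rangle/n^2$ of (2) converges, as $n\to\infty$, to $\langle\sigma_{\mathbf i}\sigma_{\mathbf j}\rangle$ of the locked model.*

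*(b) In any ground states of (2), $\ \lim_{n\to\infty}\limsup_{L\to\infty}\langle|\partial\hat\sigma|\rangle/N=0$.*

The proof is in appendix D. By (b), the infinite boson system is staggered over any prescribed distance, with probability close to one, once the filling is large enough.

## 4. Conclusion

The frustrated regime of the bipartite $s$–$p$ lattice has an ice-like classical ground-state manifold. Quantum fluctuations of any strength select the two staggered vortex patterns from it. We determined the energy scale of this selection up to constants, and proved long-range order in the locked model and in the rotor model with strong but finite locking. This excludes an equilibrium glass or liquid of orbital moments in these models at low temperature.

The results have limits. The constant $c$ is very small and is not an estimate for experiments. For the bosons at a fixed finite filling we prove Proposition 5(b), but not order at infinite distance, because the reflection positivity used here is not available for (2). We have not treated the unit-filling spin model of [1]. Finally, the theorem concerns the chirality only. In the selected background the phases form a $J_1$–$J_2$ rotor model with $J_2=J_1/2$, and its phase coherence remains an open question.

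## Appendix A. Proof of Lemma 3

We combine the Gaussian representation familiar from infrared bounds [17] with an exponential tilt, as in Chernoff's bound for distinguishing two distributions.

### A.1. An estimate for free rotors

Let $\varphi(r)=\sqrt2\cos\pi r$, which has mean zero and unit norm on $[0,1]$. For a standard Brownian motion $b$ and $\kappa>0$, put

$$\zeta[b]=\frac1\kappa\int_0^1\varphi(r)\left(e^{i\kappa b(r)}-1\right)dr .$$

Take six independent motions $b_m,b_m'$ and six unit complex numbers $\alpha_m,\alpha_m'$, for $m=1,2,3$. Define

$$d_m=\alpha_m\zeta[b_m]-\alpha'_m\zeta[b'_m],\qquad Q=2\operatorname{Re}\left[(d_2-d_1)\overline{(d_2-d_3)}\right].$$

We claim that there are absolute constants $a,\kappa_0\in(0,1]$ such that, for all $\kappa\le\kappa_0$ and all phases,

$$\mathbb E\,e^{-aQ}\le e^{-a/4}.\tag{A.1}$$

Indeed, $|\zeta[b]|\le\|b\|_{L^2}$. Hence $|Q|\le Y:=8\sum_m(\|b_m\|^2+\|b'_m\|^2)$, and $Y$ has a finite exponential moment.

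As $\kappa\to0$, $\zeta[b]$ converges in mean square to $i\int\varphi b$. This has mean zero and variance $\int_0^1(\int_r^1\varphi)^2dr=1/\pi^2$. By independence, $\mathbb EQ\to4/\pi^2$ uniformly in the phases. So $\mathbb EQ\ge\frac13$ for $\kappa\le\kappa_0$, and

$$\mathbb E\,e^{-aQ}\le1-\frac a3+\frac{a^2}2\,\mathbb E\left[Y^2e^{aY}\right].$$

For a small fixed $a$ this is at most $1-a/4$, which proves (A.1).

### A.2. Transfer kernels

Let the $\theta_{\mathbf j}(s)$, $0\le s\le t$, be independent Brownian motions on the circle, with generator $K\partial_\theta^2$ and uniform starting points. Put

$$\mathcal Z(\sigma)=\mathbb E\,e^{-\int_0^tV_\sigma}=\langle1,e^{-t\hat H(\sigma)}1\rangle .$$

The ground state is strictly positive, so $-t^{-1}\ln\mathcal Z(\sigma)\to E(\sigma)$ as $t\to\infty$.

Let $\omega$ denote the paths of one column, and set $X_l(s)=z_l(s)-z_{l+1}(s)$. We regard $X=X(\omega)$ as a vector in $\mathfrak h=L^2([0,t];\mathbb C^L)$, with the real inner product $\operatorname{Re}\int\sum_l\bar u_lv_l$.

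Take $\sigma^*$ with walls between columns $k$ and $k+1$ for even $k$. Two adjacent columns are coupled by one of the kernels

$$T(\omega,\omega')=e^{-J\|X-X'\|^2},\qquad W(\omega,\omega')=e^{-J\|X-RX'\|^2},$$

where $(RX)_l=(-1)^lX_l$. The kernel $W$ applies across a wall, where the relative sign changes on the $B$ plaquettes only. As operators on the $L^2$ space of one column,

$$\mathcal Z(+)=\operatorname{Tr}T^L,\qquad\mathcal Z(\sigma^*)=\operatorname{Tr}(TW)^{L/2}.$$

Let $\xi$ be Gaussian white noise on $\mathfrak h$, so that $\mathbb E_\xi e^{i\sqrt{2J}\xi(u)}=e^{-J\|u\|^2}$. This formula shows that $T$ is a positive operator. The substitution $\xi(u)\mapsto\xi(Ru)$ defines a unitary operator $\mathcal R$ on the square-integrable functions of $\xi$.

### A.3. Tilting the noise

Take $t=M\delta$ and divide $[0,t]$ into $M$ intervals of length $\delta$. Let $f_\nu(s)=\delta^{-1/2}\varphi(s/\delta-\nu)$ on $[\nu\delta,(\nu+1)\delta]$, and zero elsewhere. With $\mathbf 1_l$ the unit vector of row $l$, consider

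$$e=\iota f_\nu\,\frac{\mathbf 1_l-\mathbf 1_{l+1}}{\sqrt2},\qquad\iota\in\{1,i\},\quad l\in4\mathbb Z,\quad0\le\nu<M .$$

There are $LM/2$ such vectors. Together with their images $Re$, they form an orthonormal family. The function

$$S(\xi)=\sum_e\left[\xi(e)^2-\xi(Re)^2\right]$$

changes sign under $\mathcal R$. For $0<\eta<1$, define

$$F_\omega=e^{\eta S/4+i\sqrt{2J}\,\xi(X(\omega))},\qquad\Phi h=\mathbb E_\omega\left[h(\omega)F_\omega\right].$$

The norm of $F_\omega$ is finite and independent of $\omega$, so $\Phi$ is a Hilbert–Schmidt operator. The tilt cancels in $\langle F_\omega,\mathcal RF_{\omega'}\rangle$. Hence, for every $\eta$,

$$W=\Phi^*\mathcal R\,\Phi .$$

Put $G=\Phi T^{1/2}$. Hölder's inequality for Schatten norms gives

$$\mathcal Z(\sigma^*)=\operatorname{Tr}(G^*\mathcal RG)^{L/2}\le\|G\|_L^L=\operatorname{Tr}(T\,\Phi^*\Phi)^{L/2}.\tag{A.2}$$

The kernel of $\Phi^*\Phi$ is a Gaussian integral. With $u=X-X'$, it equals

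$$(1-\eta^2)^{-LM/4}\,T(\omega,\omega')\exp\Big(-J\sum_e\Big[\frac{\eta}{1-\eta}\langle e,u\rangle^2-\frac{\eta}{1+\eta}\langle Re,u\rangle^2\Big]\Big).$$

It is positive, and it is bounded above by

$$(1-\eta^2)^{-LM/4}\,T(\omega,\omega')\exp\Big(-J\eta\sum_e\left[\langle e,u\rangle^2-\langle Re,u\rangle^2\right]\Big).\tag{A.3}$$

Fix $l$ and $\nu$, and let $D_m=\int f_\nu\,(z_m-z'_m)\,ds$. The two values of $\iota$ contribute

$$2\operatorname{Re}\left[(D_{l+1}-D_l)\overline{(D_{l+1}-D_{l+2})}\right]$$

to the sum in (A.3). On the interval $\nu$, each free rotor has the form $z(\nu\delta+r\delta)=z(\nu\delta)e^{i\kappa b(r)}$, with $\kappa^2=2K\delta$. Since $\varphi$ has mean zero, this contribution equals $2K\delta^2Q$, with $Q$ as in A.1. The phases $\alpha_m,\alpha'_m$ are the values of the rotors at time $\nu\delta$.

There are $L/2$ wall lines, and hence $\mathcal N=NM/8$ such variables $Q$ in total. Put $q=2JK\delta^2\eta/a$. Then (A.2) and (A.3) give

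$$\mathcal Z(\sigma^*)\le(1-\eta^2)^{-\mathcal N}\ \mathbb E\left[e^{-\int V_+}\,e^{-aq\sum Q}\right].\tag{A.4}$$

### A.4. Removing the interaction

Suppose that $q\le1$ and $\kappa\le\kappa_0$. By Hölder's inequality and $V_+\ge0$, the expectation in (A.4) is at most

$$\mathcal Z(+)^{1-q}\left(\mathbb E\,e^{-a\sum Q}\right)^q .$$

The last expectation involves free rotors only. Different variables $Q$ in the same time interval use disjoint sets of sites. Conditioning successively on the start of each interval, (A.1) gives $\mathbb E\,e^{-a\sum Q}\le e^{-a\mathcal N/4}$. Taking logarithms and letting $M\to\infty$, we obtain

$$\frac{E(\sigma^*)-E(+)}N\ge\frac1{8\delta}\left[\frac{aq}4+\ln(1-\eta^2)\right]-q\,\frac{E(+)}N .\tag{A.5}$$

Now choose

$$\gamma=\min\left(\frac{\kappa_0^2}2,\frac a{448}\right),\qquad\delta=\frac\gamma\Omega,\qquad\eta=\frac{JK\delta^2}{16}.$$

Then $\kappa\le\kappa_0$, $\eta\le\gamma^2/16$ and $q=32\eta^2/a\le1$. By (8), $E(+)/N\le a/(64\delta)$. Using $\ln(1-\eta^2)\ge-2\eta^2$, the right side of (A.5) is at least

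$$\frac{8\eta^2-2\eta^2-4\eta^2}{8\delta}=\frac{J^2K^2\delta^3}{1024}=\frac{\gamma^3}{1024}\,\varepsilon .$$

This proves Lemma 3. ∎

## Appendix B. Elementary bounds

*Proof of (8).* For $J\le K$, the constant wave function has energy $4JN\le4\sqrt{JK}N$.

For $J>K$, use on each site the function $\cos(\pi\theta/2\alpha)$ on $|\theta|\le\alpha=(K/J)^{1/4}$. If $\sigma$ is constant along columns, every plaquette sum has mean zero and variance at most $4\alpha^2$. The energy per site is at most $K\pi^2/4\alpha^2+4J\alpha^2<7\sqrt{JK}$.

*Proof of (9).* For $J\ge K$ this follows from (8). For $J<K$ we have $E(\sigma^*)\le4JN$, so we need a lower bound on $E(+)$.

The function $V_+-4JN$ is a sum of $4N$ terms $J'\cos(\theta_{\mathbf i}-\theta_{\mathbf j})$ with $|J'|\le4J$, and each site occurs in eight of them. Assign $-\frac K8\partial^2_{\theta_{\mathbf i}}$ to each term. The positive function $h=\exp(-8J'\cos\theta/K)$ satisfies

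$$\left(-\tfrac K8\partial_\theta^2+J'\cos\theta\right)h=-\frac{8J'^2}K\sin^2\theta\;h .$$

Each term is therefore bounded below by $-128J^2/K$, and $E(+)\ge4JN-512J^2N/K$.

*Proof of (10).* Let $\lambda=\Omega/K\ge1$. The Golden–Thompson inequality gives

$$Z_{1/\Omega}(\sigma)\le\Big(\sum_{m\in\mathbb Z}e^{-m^2/\lambda}\Big)^N\int e^{-V_\sigma/\Omega}\prod_{\mathbf j}\frac{d\theta_{\mathbf j}}{2\pi}.$$

The sum is at most $3\sqrt\lambda$. For $J\le K$ we have $\lambda=1$, and the right side is at most $3^N$.

For $J>K$ we have $J/\Omega=\lambda$. For every complex $v$,

$$\int e^{-\lambda|e^{i\theta}-v|^2}\frac{d\theta}{2\pi}\le\int e^{-\lambda\sin^2\theta}\frac{d\theta}{2\pi}\le\lambda^{-1/2}.$$

Keep only the $(L-1)^2$ plaquettes of an open patch, and integrate their upper right corners in decreasing lexicographic order. This gives $Z_{1/\Omega}\le3^N\lambda^L\le e^{3N}$.

Finally, $Z_\beta(\sigma^*)\le e^{-(\beta-1/\Omega)E(\sigma^*)}Z_{1/\Omega}(\sigma^*)$, and $E(\sigma^*)\le7\Omega N$ by (8). ∎

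## Appendix C. Finite locking

We prove (11). Let $E_0$ be the ground-state energy of (4), and let $\hat P$ project on $\sigma=\sigma^*$. For $\beta\ge t_0$ we have $e^{-\beta(\hat H_{\rm rot}-E_0)}\le e^{-t_0(\hat H_{\rm rot}-E_0)}$, and the trace of the left side is at least one. Hence

$$\langle\hat P\rangle_\beta\le e^{t_0E_0}\operatorname{Tr}\left(\hat Pe^{-t_0\hat H_{\rm rot}}\right).\tag{C.1}$$

In terms of $\vartheta=(\phi_A+\phi_B)/2$ and $\chi$, the onsite Hamiltonian is $-K\partial_\vartheta^2+\hat k$, where

$$\hat k=-4K'\partial_\chi^2+g(1+\cos2\chi).$$

For any pattern $\sigma$, put $z_{\mathbf j}=e^{i(\vartheta_{\mathbf j}-\sigma_{\mathbf j}\pi/4)}$. Each plaquette term is $8J$-Lipschitz in each of its unit vectors, so

$$|V-V_\sigma(z)|\le16J\sum_{\mathbf j}\min\left(|\chi_{\mathbf j}-\sigma_{\mathbf j}\pi/2|,\,4\right).\tag{C.2}$$

Let $\rho=\min(1,1/(64Jt_0))$ and $I=[\frac\pi2-\rho,\frac\pi2+\rho]$. Let $\lambda_D$ be the lowest Dirichlet eigenvalue of $\hat k$ on $I$. As a trial state, multiply the ground state of $\hat H(+)$ by the corresponding eigenfunction on every site. By (C.2),

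$$t_0E_0\le t_0E(+)+Nt_0\lambda_D+N/4 .\tag{C.3}$$

For the trace in (C.1) we use the Feynman–Kac formula, with the paths of $\chi$ lifted to the real line. Apply (C.2) with $\sigma=\sigma^*$ at all times. Given the paths of $\chi$, the paths of $\vartheta$ close up to a shift by $\pi$ on the sites where $\chi$ has odd winding number. Their integral is thus $\operatorname{Tr}(\mathcal Ue^{-t_0\hat H(\sigma^*)})$ for a unitary $\mathcal U$, and is at most $Z_{t_0}(\sigma^*)$.

The remaining integrals factorise over the sites. Loops of $\hat k$ that start in $(0,\pi)$ have total weight $m_g=\frac12\operatorname{Tr}e^{-t_0\hat k}$. Those that stay in $I$ have weight at least $e^{-t_0\lambda_D}$. Therefore

$$\operatorname{Tr}\left(\hat Pe^{-t_0\hat H_{\rm rot}}\right)\le Z_{t_0}(\sigma^*)\left[e^{1/4}m_g+e^{64Jt_0}\left(m_g-e^{-t_0\lambda_D}\right)\right]^N .\tag{C.4}$$

The operator $\hat k$ is a symmetric double well on the circle. Its eigenvalues $\lambda_1\le\lambda_2\le\cdots$ have the following standard behaviour as $g\to\infty$ [18]: $\lambda_1\to\infty$, $\lambda_3/\lambda_1\to3$, and both $\lambda_1-\lambda_D$ and $\lambda_2-\lambda_D$ tend to zero.

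In particular, $\lambda_m-\lambda_D\ge\lambda_m/2$ for $m\ge3$ and large $g$. Each $\lambda_m$ also exceeds its value at $g=0$. Dominated convergence then gives $e^{t_0\lambda_D}m_g\to1$.

The bracket in (C.4) is therefore at most $e^{1/2-t_0\lambda_D}$ for $g\ge g_0$, with $g_0$ independent of $L$ and $\beta$. Combining (C.1), (C.3), (C.4), (10) and Lemma 3 gives (11). ∎

## Appendix D. The large filling limit

*Proof of Proposition 5(a).* Write (2) as $\hat T+\hat D$, with $\hat D$ the onsite term. Both parts conserve the atom number $\hat N_a$, and $0\le\hat T\le16J\hat N_a/n$.

For each $s>0$, $\operatorname{Tr}e^{-s\hat D}$ is bounded uniformly in $n$. Indeed, for $\nu\ge1$ atoms on a site,

$$\sum_{m=0}^\nu e^{-2sKm(\nu-m)}\le\frac2{1-e^{-sK}},$$

and the remaining sum over $\nu$ is Gaussian.

In the sectors with $\hat N_a>2nN$ we have $\hat D\ge K(\hat N_a-nN)^2/N$. Their contribution vanishes as $n\to\infty$, also with the observable inserted. In the other sectors, $\hat T$ and the observable are bounded uniformly in $n$.

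Expand $e^{-\beta\hat H_{\rm B}}$ in powers of $\hat T$ by Duhamel's formula. Hölder's inequality bounds the series uniformly in $n$. In each term we may restrict every factor $e^{-s\hat D}$ to $\hat D\le\Lambda$, with an error that vanishes as $\Lambda\to\infty$, uniformly in $n$.

For fixed $\Lambda$ and large $n$, a Fock state with $\hat D\le\Lambda$ has $n_+n_-=0$ on every site. It is labelled by signs $\sigma_{\mathbf j}$ and bounded charges $m_{\mathbf j}=n_{\mathbf j}-n$, and $\hat D=K\sum m_{\mathbf j}^2$. On these states

$$\sqrt{2/n}\;\hat a_A\to z,\qquad\sqrt{2/n}\;\hat a_B\to i\sigma z,\qquad\hat\ell/n\to\sigma,$$

where $z$ lowers $m$ by one. Each term therefore converges to the corresponding term for the locked model. ∎

*Proof of Proposition 5(b).* Fix a multiple of four $L_0$, and let $E_{L_0}$ be $E(+)$ on the torus of side $L_0$. Cut the large torus into open $L_0\times L_0$ boxes. Leftover sites contribute $o(N)$ as $L\to\infty$.

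For a lower bound on $\hat H_{\rm B}-c\varepsilon|\partial\hat\sigma|$, drop the non-negative plaquette terms between the boxes. The wall terms between boxes cost at most $2c\varepsilon L_0$ per box. On a single box, the argument above shows that the free energy, including the wall term, converges to that of the locked model for every $\beta$. Since the free energy is a lower bound on the ground-state energy, the lower limit of the latter is at least its value in the locked model. By Theorem 2(a), this value is at least $E_{L_0}-32JL_0$, because opening the small torus removes fewer than $2L_0$ plaquettes.

For an upper bound on $\hat H_{\rm B}$, approximate the rotor ground state with $\sigma=+$ by a state with bounded charges. Embed it in the Fock space of each box. As $n\to\infty$, the product state has energy at most $E_{L_0}+O(JL_0)$ per box.

Subtracting the two bounds, we find in any ground states

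$$\limsup_{n\to\infty}\,\limsup_{L\to\infty}\ \frac{c\,\varepsilon\,\langle|\partial\hat\sigma|\rangle}N\le O\!\left(\frac{J+\varepsilon}{L_0}\right).$$

Since $L_0$ is arbitrary, the claim follows. ∎
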